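\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\newtheorem{CONJ}[THM]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\gain}{gain}

\begin{document}

\title[Regular spanning subgraphs]{The maximum number of regular spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_k(G)$ be the number of $k$--factors of a simple graph $G=(V,E)$.
The theorems of Bregman and of Kahn and Lov\'asz imply that, among graphs of
maximum degree at most $d$, the quantity $N_1(G)^{1/|V|}$ is largest for
$K_{d,d}$. We prove the same for $N_k$ whenever $d$ is sufficiently large and
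$1\leq k\leq d^{1/8}$, and show that disjoint unions of copies of $K_{d,d}$ are the
only extremal graphs. The case $k=2$ settles a conjecture of Lee for all
large degrees. The proof combines entropy, switchings, and a reflection
argument.
\end{abstract}
\maketitle

\section{Introduction.}

All graphs in this paper are finite and simple. For a graph $G=(V,E)$ and a
function $f:V\to\mathbb{Z}$, let $N_f(G)$ be the number of spanning
subgraphs in which each vertex $z$ has degree $f(z)$. An integer stands for a
constant function, so $N_k(G)$ counts the \emph{$k$--factors} of $G$.
Wagner \cite{Wa} studied inequalities among the numbers of
degree--constrained subgraphs of one graph. Here we let the graph vary and ask
how large these numbers can be.

We expect the following answer.

\begin{CONJ}\label{conj}
If $1\leq k\leq d$ and $G=(V,E)$ is $d$--regular, then
\begin{equation}\label{main}
N_k(G)\leq N_k(K_{d,d})^{|V|/2d}.
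\end{equation}
\end{CONJ}

The case in which $k=2$ and $d$ is even is Conjecture 5.1 of Lee \cite{Lee}.
The case $k=1$ follows from a classical theorem, due to Bregman \cite{Br} for
bipartite graphs and to Kahn and Lov\'asz in general (see \cite{AF}).

\begin{THM}[Bregman, Kahn--Lov\'asz]\label{bregman}
If $G$ has no isolated vertices then
$N_1(G)\leq\prod_{z\in V}(\deg(z)!)^{1/(2\deg(z))}$.
\end{THM}

Davies, Jenssen, Perkins, and Roberts \cite{DJPR} showed that $K_{d,d}$ is also
extremal for the total number of matchings. For $2$--factors, Lee \cite{Lee}
used inequalities for permanents to obtain the asymptotic count
$((1+o(1))d/e)^{|V|}$ as $d\to\infty$ through even values.

There are two obstacles to an exact result when $k\geq2$. First, no product
formula for $N_k(K_{d,d})$ is available, whereas the usual proofs of Theorem
\ref{bregman} rely on $N_1(K_{d,d})=d!$. Second, other graphs come very close.
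For fixed $k$, the graph $K_{d+1,d+1}$ minus a perfect matching loses only a
factor $1-O(d^{-2}\log d)$ per vertex, and a ring of copies of $K_{d,d}$ minus
an edge loses only $1-O(d^{-2})$.

Our main result is proved in Section 3.

\begin{THM}\label{thm}
There is an absolute constant $d_0$ with the following property. If
$d\geq d_0$ and $1\leq k\leq d^{1/8}$, then \eqref{main} holds for every graph
$G$ of maximum degree at most $d$. Equality holds if and only if $G$ is a
disjoint union of copies of $K_{d,d}$.
\end{THM}

The number of vertices is unrestricted. Taking $k=2$, or taking complements of
factors, gives the following.

\begin{CORO}
Lee's conjecture holds for all sufficiently large degrees. Conjecture
\ref{conj} holds whenever $d\geq d_0$ and $\min(k,d-k)\leq d^{1/8}$.
\end{CORO}

In Section 4 a separate short argument proves Conjecture \ref{conj} for $k=d/2$
and every even $d$. We do not settle the remaining cases, and we have not
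computed $d_0$.

We begin with Radhakrishnan's entropy proof \cite{Ra} of Bregman's theorem.
Adapted to $k$--factors, it misses \eqref{main} by a small amount. Two
refinements more than recover this loss, one when $G$ is short of $4$--cycles
and one when its nearly complete bipartite pieces are joined by enough edges.
What remains is a graph with many almost isolated pieces. We count factors in
those pieces by McKay's switching method \cite{Mc}, and bound the rest of the
graph by gluing it to mirror images of itself. This bounds the optimal constant
in terms of itself, and the resulting inequality determines it.

\section{Preliminaries.}

In this section we reduce the problem to regular bipartite graphs, quote an
enumeration formula, and set up the entropy bound. Throughout, logarithms are
natural and
$$\kappa:=N_k(K_{d,d})^{1/d}.$$

\begin{LMA}\label{complete}
Let $G=(V,E)$ be a graph and let $r:V\to\mathbb{Z}$ satisfy
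$0\leq r\leq d-\deg$. For some $q\geq1$ there is a $d$--regular graph $G^+$ on
$q|V|$ vertices, bipartite if $G$ is, such that $N_k(G^+)\geq N_{k-r}(G)^q$.
\end{LMA}
\begin{proof}
Attach $d-\deg(z)$ half--edges to each vertex $z$, and mark $r(z)$ of them. Let
$I$ be the set of all half--edges. Take copies of $G$ indexed by $\{0,1\}^I$.
Whenever two indices differ only in coordinate $i$, join the two copies of the
half--edge $i$. The result $G^+$ is simple and $d$--regular. It is bipartite if
$G$ is, since the cube is bipartite. The marked edges, together with any
$(k-r)$--factor in each copy of $G$, form a $k$--factor of $G^+$.
\end{proof}

\begin{PROP}[Borb\'enyi--Csikv\'ari]\label{bc}
If all degrees of $G$ are even, then $G$ has at least $N_{\deg/2}(G)$ Eulerian
orientations.
\end{PROP}
See \cite{BC} or \cite{CI} for a proof. The use of the double cover in the next
lemma follows \cite{AF}.

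\begin{LMA}\label{reduce}
Fix $1\leq k\leq d$. If \eqref{main} holds for all $d$--regular bipartite
graphs, then it holds for all graphs of maximum degree at most $d$. If unions
of copies of $K_{d,d}$ are the only cases of equality in the first class, then
they are the only ones in the second.
\end{LMA}
\begin{proof}
First let $G$ be $d$--regular. A $k$--factor of the bipartite double cover
$G\times K_2$ is a set of arcs along edges of $G$ with all indegrees and
outdegrees equal to $k$. Classify these by the set $I$ of edges used in both
directions and the set $J$ of edges used in exactly one. Classify ordered pairs
of $k$--factors of $G$ by their intersection $I$ and symmetric difference $J$.
In both cases $\deg_J=2(k-\deg_I)$. For such $I$ and $J$, the first class
corresponds to the Eulerian orientations of $(V,J)$ and the second to its
$(\deg_J/2)$--factors. Proposition \ref{bc} gives
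$N_k(G)^2\leq N_k(G\times K_2)$, and \eqref{main} follows.

If $(P\times\{0\})\cup(Q\times\{1\})$ is a component of $G\times K_2$ isomorphic
to $K_{d,d}$, then $P\cap Q=\varnothing$ because $G$ has no loops, and $P\cup Q$
is such a component of $G$. This settles the case of equality.

If $G$ is not $d$--regular, apply Lemma \ref{complete} with $r=0$. Equality for
$G$ would force $G^+$ to be a union of copies of $K_{d,d}$ in which the added
edges belong to no $k$--factor. That is impossible.
\end{proof}

\begin{PROP}[McKay--Wang]\label{mw}
Uniformly for $1\leq k\leq m^{1/8}$, as $m\to\infty$,
$$N_k(K_{m,m})=\frac{(km)!}{k!^{2m}}\exp\left(-\frac{(k-1)^2}{2}
-\frac{(k-1)^2(k^2-k+1)}{6km}+O\Big(\frac{k^4}{m^2}\Big)\right).$$
\end{PROP}
This is proved, for a wider range of $k$, in \cite{MW}; see also \cite{GMW}.

Now let $G$ be $d$--regular and bipartite, with $n$ vertices on each side. We
call the vertices on one side \emph{rows} and the others \emph{columns}, and
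write $\Gamma(z)$ for the neighbourhood of $z$. Give each row $k$ \emph{tokens}
and each column $k$ \emph{slots}. A \emph{labelled factor} is a bijection $X$
from tokens to slots which sends each token to an adjacent column, and sends
the tokens of any one row to distinct columns. There are $k!^{2n}N_k(G)$
labelled factors.

Give the tokens independent uniform times $\tau_a\in[0,1]$, and reveal the
values $X(a)$ in order of \emph{decreasing} time. Consider the turn of a token
$a$ in row $u$. A token $b$ is \emph{pending} if $\tau_b<\tau_a$. Given
$\tau_a=x$, the other tokens are pending independently with probability $x$.
The \emph{owner} of a slot $c$ is $X^{-1}(c)$, and $c$ is \emph{free} if its
owner is $a$ or is pending. Let $F_a$ be the set of free slots in those columns
of $\Gamma(u)$ which no revealed token of $u$ has used. This set contains
$X(a)$ and is determined by what has been revealed. We write $\av{\cdot}$ for
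the average over $F_a$.

There are $M:=kd$ slots in the columns of $\Gamma(u)$. Call one of them
\emph{plain} if $X$ sends no token of $u$ to its column. All but $k^2$ of them
are plain, and a plain slot is in $F_a$ exactly when its owner is pending.

A \emph{rule} $\phi$ specifies, for each token $a$, a function
$\phi_a:F_a\to\mathbb{R}$ which depends only on the times and on the values
revealed before $a$. Its \emph{gain} at $X$ is
$$\gain(\phi,X):=\sum_a\EE\big[\phi_a(X(a))-\log\av{e^{\phi_a}}\big].$$
Here, and through Lemma \ref{cuts}, $\EE$ is expectation over the times with
$X$ fixed.

\begin{LMA}\label{entropy}
For every bounded rule $\phi$,
$$\log\big(k!^{2n}N_k(G)\big)\leq
\max_X\Big(\sum_a\EE\log|F_a|-\gain(\phi,X)\Big).$$
\end{LMA}
\begin{proof}
The left side is the entropy of a uniformly random labelled factor. Fix the
times and expand it by the chain rule. By Gibbs' inequality, the conditional
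entropy of $X(a)$ is at most the mean of $-\log p(X(a))$, where
$p(c)=e^{\phi_a(c)}/(|F_a|\av{e^{\phi_a}})$ for $c\in F_a$. Sum over $a$ and
average over the times.
\end{proof}

\section{Results.}

In this section $d$ is large, $1\leq k\leq d^{1/8}$, and $G$ is a $d$--regular
bipartite graph with $n$ vertices on each side. Put
$$L:=\log d\qquad\text{and}\qquad D:=k^3L^2.$$
Then $D=o(\sqrt d)$ and $kD^2=o(d)$. Implied constants are absolute, as are the
positive constants $c_1,c_2$. The notation $o(\cdot)$ refers to $d\to\infty$,
uniformly in everything else.

\begin{LMA}\label{base}
For every labelled factor $X$,
$$\sum_a\EE\log|F_a|\leq n\log(k!^2\kappa)+O(nk^3L/d^2).$$
\end{LMA}
\begin{proof}
Let $a$ be a token of row $u$. The $M$ slots in $\Gamma(u)$ have distinct
owners, one of which is $a$. So the number $i$ of them that are free is uniform
on $\{1,\ldots,M\}$.

Write $|F_a|=i-Y$. There are $(k-1)^2$ pairs $(a',c)$ in which $a'\neq a$ is a
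token of $u$ and $c\neq X(a')$ is a slot in the column of $X(a')$. The number
$Y$ counts those for which $a'$ is revealed and the owner of $c$ is pending.
Given $i$, each is counted with probability $(i-1)(M-i)/((M-1)(M-2))$. Since
$\log(i-Y)\leq\log i-Y/i$,
$$\EE\log|F_a|\leq\frac{\log M!}{M}-\frac{(k-1)^2}{M}
\sum_{i=1}^M\frac{(1-1/i)(M-i)}{(M-1)(M-2)}.$$
The last sum is $1/2+O(L/M)$. Sum over the $kn$ tokens. Proposition \ref{mw}
gives $d\log(k!^2\kappa)=\log M!-(k-1)^2/2+O(k^3/d)$, and the result follows.
\end{proof}

Our first rule favours columns that have few pending tokens next to them. For
vertices $y,y'$ on the same side, let
$\delta(y,y'):=|\Gamma(y)\smallsetminus\Gamma(y')|/d$. This is symmetric and
satisfies the triangle inequality. Let $s(z)$ be the mean of $\delta(y,y')$
over the $d^2$ ordered pairs of neighbours of $z$. If $A$ is the biadjacency
matrix of $G$, then
$$S:=\sum_{\text{rows }u}s(u)=n-d^{-3}\operatorname{tr}\big((AA^T)^2\big)
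=\sum_{\text{columns }v}s(v).$$

\begin{LMA}\label{cycles}
There is a bounded rule $\phi$ such that
$\gain(\phi,X)\geq c_1S/d-O(nk/d^2)$ for every $X$.
\end{LMA}
\begin{proof}
Let $a$ be a token of row $u$, and condition on $\tau_a=x$. If
$x\notin[1/3,2/3]$, put $\phi_a=0$. Otherwise, for each token $b$ outside row
$u$, let $\chi_b$ indicate that $b$ is pending, and let $A_b(c)$ indicate that
the row of $b$ is adjacent to the column of the slot $c$. Put
$$T(c):=\sum_b(\chi_b-x)A_b(c),\qquad \phi_a:=-\eta T/M,\qquad\eta:=1/54.$$
Let $\overline T$ be the mean of $T$ over the $M$ slots in $\Gamma(u)$. We have
$|T|\leq M$, and $e^y\leq1+y+y^2$ for $|y|\leq1$. Hence
\begin{equation}\label{g1}
\phi_a(X(a))-\log\av{e^{\phi_a}}\geq
\frac{\eta}{M}\big(\av{T}-T(X(a))\big)-\frac{\eta^2}{M^2}\av{(T-\overline T)^2}.
\end{equation}

Clearly $\EE\,T(X(a))=0$. Also $\EE\av T=\sum_b\EE[(\chi_b-x)\av{A_b}]$, and the
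term for $b$ is $x(1-x)$ times the expected change in $\av{A_b}$ when $\chi_b$
changes from $0$ to $1$. This change either leaves the set $F_a$ alone or adds
the slot $X(b)$ to it. In the second case, if the set was $F$, the average
increases by
$$\frac{\#\{c\in F:\ A_b(c)=0\}}{|F|(|F|+1)},$$
because $A_b(X(b))=1$. So every term is nonnegative.

If $X(b)$ is plain then the second case always occurs. Let $w_b$ be the row of
$b$. At least $M\delta(u,w_b)-k^2$ plain slots have $A_b=0$, so the term for $b$
is at least $x^2(1-x)(M\delta(u,w_b)-k^2)/M^2$. Since $x^2(1-x)\geq2/27$,
$$\EE\av T\geq\frac{2}{27}s'(u)-\frac{2k^2}{M},$$
where $s'(u)$ is the mean of $\delta(u,w_b)$ over the owners $b$ of all $M$
slots in $\Gamma(u)$. For a column $v$ and any row $w$, the triangle inequality
gives $\sum_{u\in\Gamma(v)}\delta(u,w)\geq d\,s(v)/2$. Therefore
$\sum_us'(u)\geq S/2$.

For slots $c,c'$ in columns $v,v'\in\Gamma(u)$ we have
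$\EE(T(c)-T(c'))^2=2M\delta(v,v')x(1-x)$. So the sum of $(T-\overline T)^2$ over
the $M$ slots has mean at most $M^2s(u)/4$. By Chernoff's bound,
$|F_a|\geq M/4$ except with probability exponentially small in $M$. Thus
$\EE\av{(T-\overline T)^2}\leq Ms(u)+1$.

Integrating \eqref{g1} over $x$ and summing over $a$, we obtain
$$\gain(\phi,X)\geq\Big(\frac{\eta}{27}-\eta^2\Big)\frac{S}{3d}
-O\Big(\frac{nk}{d^2}\Big).\qedhere$$
\end{proof}

For a set $B$ of vertices, let $\partial B$ be the set of edges with exactly
one end in $B$. The number of edges of a $k$--factor in $\partial B$ has the
parity of $k|B|$. Our second rule uses this parity to predict the last few
crossings.

\begin{LMA}\label{cuts}
Let $\B$ be a family of vertex sets such that each edge lies in at most four of
the cuts $\partial B$. Suppose that for each $B\in\B$ we have
$|\partial B|\leq2Dd$, and every vertex meets at most $d/2$ edges of
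$\partial B$. Then there is a bounded rule $\phi$ such that, for every $X$,
$$\gain(\phi,X)\geq c_2\sum_{B\in\B}\min\big(1,\,k|\partial B|/d\big).$$
\end{LMA}
\begin{proof}
Discard the sets with empty cut. Let $\eps:=1/48$. For $B\in\B$ put
$$\mu:=k|\partial B|/d,\qquad x_B:=\eps\min(1,1/\mu).$$
Let $f(z)\leq1/2$ be the proportion of the edges at $z$ that lie in
$\partial B$. Call an edge of $\partial B$ \emph{heavy} if $f>1/3$ at both
ends. There are at most $(3|\partial B|/d)^2=o(|\partial B|)$ heavy edges.

Say that a token \emph{crosses} if the edge it uses under $X$ is in
$\partial B$. Let $\omega_a$ indicate that an odd number of tokens cross among
$a$ and the tokens pending at its turn. The parity of the total number of
crossings is fixed, so $\omega_a$ is determined by the values already revealed.

Let $a$ be a token of row $u$ and $c$ a slot of column $v$. If
$\tau_a\in[x_B,2x_B]$ and $uv\in\partial B$, put
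$$\psi^B_a(c):=\omega_a+\mathbf{1}[uv\text{ is heavy}]-\eps,$$
and otherwise put $\psi^B_a(c):=0$. Define $\phi_a:=\eta\sum_B\psi_a^B$ with
$\eta:=\eps/40$. Then $|\phi_a|\leq1$ and
$\phi_a^2\leq4\eta^2\sum_B(\psi_a^B)^2$. Since
$\log\av{e^{\phi_a}}\leq\av{\phi_a}+\av{\phi_a^2}$,
\begin{equation}\label{g2}
\gain(\phi,X)\geq\eta\sum_B\sum_a
\EE\big[\psi^B_a(X(a))-\av{\psi^B_a}-4\eta\av{(\psi^B_a)^2}\big].
\end{equation}

Fix $B$ and $x\in[x_B,2x_B]$, and in the term for $a$ condition on $\tau_a=x$.
Let $t$ be the number of crossing tokens. Call $(a,c)$ a \emph{cut pair} if the
row of $a$ and the column of $c$ are joined by an edge of $\partial B$. There
are $M\mu$ cut pairs. A token of row $u$ is in $Mf(u)$ of them, and a slot of
column $v$ is in $Mf(v)$. Let $q_a$ be the proportion of slots in $F_a$ that
form a cut pair with $a$, and let $q'_a$ be the proportion that do so along a
heavy edge.

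We have $xM\geq\eps d/(2D)\geq\sqrt d$, while $k^2\leq d^{1/4}$. By Chernoff's
bound for the plain slots, $|F_a|=(1+o(1))xM$ except with probability at most
$d^{-10}$. At most $d\mu$ tokens lie in cut pairs, so the exceptional events
contribute $o(\mu)$ to each sum below.

A slot other than $X(a)$ is in $F_a$ only if its owner is pending, which has
probability $x$. For plain slots the converse also holds. The cut pairs
$(a,X(a))$ contribute $O(t/(xM))=o(t)$ in all, and just $k^2t=o(Mt)$ cut pairs
$(a,c)$ have $c$ not plain for $a$. Consequently
\begin{equation}\label{q1}
\sum_a\EE q_a=\mu+o(\mu+t),\qquad\sum_a\EE q'_a=o(\mu+t).
\end{equation}

If $t\geq1$, let $\pi:=(1+(1-2x)^{t-1})/2$, and otherwise let $\pi:=1$. Then
$\pi\geq1/2$, and $\EE\omega_a=\pi$ for each crossing token $a$. For $b\neq a$,
consider the probability that $\omega_a=1$ given that $b$ is pending. It is at
most $tx$ if neither $a$ nor $b$ crosses, it equals $\pi$ if exactly one does,
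and it is at most $1/2$ if both do. Summing over cut pairs $(a,X(b))$ gives
\begin{equation}\label{q2}
\sum_a\EE[\omega_aq_a]\leq\mu tx+\pi\sum_{uv}\big(f(u)+f(v)\big)+o(\mu+t),
\end{equation}
where $uv$ runs over the $t$ edges of the factor in $\partial B$.

For each such edge,
$$\pi\big(1-f(u)-f(v)\big)+\mathbf{1}[uv\text{ is heavy}]\geq1/12=4\eps.$$
Also $\mu x\leq2\eps$ and $\av{\psi_a^B}=\omega_aq_a+q'_a-\eps q_a$. So
\eqref{q1} and \eqref{q2} yield
\begin{align*}
\sum_a\EE\big[\psi_a^B(X(a))-\av{\psi_a^B}\big]
&\geq4\eps t-\eps t-2\eps t+\eps\mu-o(\mu+t)\\
&=(\eps-o(1))(\mu+t).
\end{align*}
Finally $\av{(\psi_a^B)^2}\leq4q_a$. The conditioned sum over $a$ in \eqref{g2}
is therefore at least $(\eps-16\eta-o(1))(\mu+t)\geq\eps\mu/2$. Integrate over
$x\in[x_B,2x_B]$ and sum over $B$.
\end{proof}

Next we show that rows with small $s(u)$ produce cuts of this kind. A
\emph{block} is a set $B$ of vertices, with between $d-7D$ and $d+7D$ vertices
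on each side, such that $|\partial B|\leq2Dd$ and every vertex of $G$ meets at
most $d/2$ edges of $\partial B$. By summing degrees on each side, every vertex
set $C$ satisfies
\begin{equation}\label{sides}
\big|\#\{\text{rows in }C\}-\#\{\text{columns in }C\}\big|\leq|\partial C|/d.
\end{equation}

\begin{LMA}\label{blocks}
There is a family $\B$ of blocks, with every vertex in at most two of them,
such that at most $22d|\B|$ rows $u$ have $s(u)\leq D/d$.
\end{LMA}
\begin{proof}
Suppose $s(u)\leq D/d$. For each row $w$ let
$\gamma_w:=|\Gamma(u)\cap\Gamma(w)|$. Then $\sum\gamma_w=d^2$ and
$\sum\gamma_w^2=d^3(1-s(u))$. Let $C_u$ consist of $\Gamma(u)$ and the rows with
$\gamma_w>d/2$. We have
$$|\partial C_u|=\sum_w\min(\gamma_w,d-\gamma_w)
\leq\frac2d\sum_w\gamma_w(d-\gamma_w)=2d^2s(u)\leq2Dd.$$
By \eqref{sides}, the number of rows in $C_u$ is within $2D$ of $d$.

Among sets $I$ of at most $d/5$ vertices, choose one for which
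$B_u:=C_u\triangle I$ has the smallest cut. Since
$\partial I=\partial C_u\triangle\partial B_u$, we have
$|I|(d-|I|)\leq|\partial I|\leq4Dd$, and so $|I|\leq5D$. Any single vertex may
therefore be added to or removed from $I$, and doing so cannot reduce the cut.
It follows that $B_u$ is a block.

Let $\B$ be a maximal family of the sets $B_u$ in which any two share at most
$d/10$ vertices. A block contains at least $d/2$ neighbours of each of its
vertices. As $3d/2-3d/10>d$, no vertex is in three members of $\B$.

If $s(u)\leq D/d$, then by maximality $|C_u\cap B|\geq d/10-5D$ for some
$B\in\B$. The cut of $C_u\cap B$ has at most $4Dd$ edges, so by \eqref{sides}
this set contains at least $d/21$ columns. All of these are adjacent to $u$.
The columns of $B$ meet at most $d(d+7D)$ edges, so each $B$ arises for at most
$22d$ rows $u$.
\end{proof}

Lemma \ref{cuts} gains too little from blocks with very small cuts, so we count
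their factors directly.

\begin{LMA}\label{switch}
Let $d\leq m\leq2d$, and let $K$ be obtained from $K_{m,m}$ by deleting a set
$H$ of edges whose degrees $h_z$ are at most $8D$.\\
\textup{(a)} With the sum taken over rows,
$$\log\frac{N_k(K)}{N_k(K_{m,m})}\leq
\sum_u\log\frac{\binom{m-h_u}{k}}{\binom mk}
+|H|\left(\frac{k}{2m^2}+O\Big(\frac{kD^2}{m^3}\Big)\right).$$
\textup{(b)} If $r\geq0$ is an integer function with sum $t\leq D$ on each side,
then $N_{k-r}(K)\leq(2k/d)^tN_k(K)$.
\end{LMA}
\begin{proof}
The graph $K$ has a $k$--factor, by $k$ applications of Hall's theorem. Let $X$
be a uniformly random one, regarded as a set of edges.

Fix a set $J$ of at most four edges with $\PP(J\subseteq X)>0$, and condition
on $J\subseteq X$. Let $k_z:=k-\deg_J(z)$, and let $uv\notin J$ be an edge of
$K$. If $uv\in X$, a \emph{switching} chooses $u'v'\in X\smallsetminus J$ such
that $uv',u'v\notin X\cup H$, and replaces $uv,u'v'$ by $uv',u'v$. There are
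$km-O(kD)$ choices. If $uv\notin X$, a reverse switching chooses
$uv',u'v\in X\smallsetminus J$ such that $u'v'\notin X\cup H$. There are
$k_uk_v-Y$ choices, where $Y$ counts the pairs that fail the last condition.

Double counting gives at once the upper bound in
\begin{equation}\label{crude}
\PP(uv\in X\mid J\subseteq X)=\big(1+O(D/m)\big)\frac{k_uk_v}{km}.
\end{equation}
If $|J|\leq2$, apply this upper bound to the $O(Dm)$ pairs $u'v'\in H\cup J$ and
to the at most $m^2$ other pairs. It shows that $Y$ has mean $O(k_uk_vD/m)$.
Hence the lower bound in \eqref{crude} also holds when $|J|\leq2$.

Now take $J=\varnothing$ and count more precisely. Suppose $uv\in X$. Let $P$ be
the set of $k+h_v$ rows joined to $v$ in $X\cup H$, and $Q$ the set of $k+h_u$
columns joined to $u$ in $X\cup H$. The number of switchings is $km-k|P|-k|Q|$
plus the number of edges of $X$ between $P$ and $Q$. Exactly $2k-1$ of those
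edges meet $u$ or $v$. By the upper bound in \eqref{crude}, the expected number
of others is $O(kD^2/m)$. So the mean number of switchings is
$$k\big(m-h_u-h_v-2k+2-1/k+O(D^2/m)\big).$$

For any $X$, let $Y$ count the pairs $u'\neq u$, $v'\neq v$ with
$uv',u'v\in X$ and $u'v'\in X\cup H$. Among the pairs for which $uv'$ and $u'v$
are edges of $K$, there are $|H|-O(D^2)$ with $u'v'\in H$ and $m^2-O(Dm)$ with
$u'v'\notin H$. Thus \eqref{crude} gives
$$\EE Y=k^2\left(\frac{|H|}{m^2}+\frac{(k-1)^2}{km}
+O\Big(\frac{D^2}{m^2}\Big)\right).$$
The event $uv\in X$ has probability $O(k/m)$ and contributes $O(k^3D/m^2)$ to
$\EE Y$. So the same formula holds conditionally on $uv\notin X$.

Let $p_{uv}:=\PP(uv\in X)$. The ratio $p_{uv}/(1-p_{uv})$ is the mean number of
reverse switchings divided by the mean number of switchings, and
$1-p_{uv}=1-k/m+O(D^2/m^2)$ by \eqref{crude}. It follows that
$$p_{uv}=\lambda\big(1+(h_u+h_v)/m+O(D^2/m^2)\big)$$
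for some $\lambda$ independent of $u$ and $v$. Over the $m-h_u$ neighbours $v$
of $u$, the sum of $p_{uv}$ is $k$ and the mean of $h_v$ is $|H|/m+O(D^2/m)$.
Eliminating $\lambda$, we find that
$$p_{uv}=\frac{k}{m-h_u}
\left(1+\frac{h_v-|H|/m}{m}+O\Big(\frac{D^2}{m^2}\Big)\right).$$
Deleting $uv$ from $K$ therefore changes $\log N_k$ by
$$\log(1-p_{uv})=\log\Big(1-\frac{k}{m-h_u}\Big)
-\frac{k}{m^2}\Big(h_v-\frac{|H|}{m}\Big)+O\Big(\frac{kD^2}{m^3}\Big).$$

Start from $K_{m,m}$, delete the edges of $H$ one at a time, and apply this
formula to the current graph at each step. The first terms telescope to the sum
in (a). The successive values of $h_v-|H|/m$ add up to
$$\sum_{\text{columns }v}\binom{h_v}{2}-\frac1m\binom{|H|}{2},$$
which is at least $-|H|/2$ by the Cauchy--Schwarz inequality. This proves (a).

For (b), suppose $t>0$ and choose a row $u$ and a column $v$ at which $r>0$. A
$(k-r)$--factor $X$ has at least $km-t-2k(k+8D)\geq kd/2$ edges $u'v'$ with
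$uv',u'v\notin X\cup H$. Replacing one of them by $uv'$ and $u'v$ lowers $r$ by
one at $u$ and at $v$. Each resulting subgraph arises in at most $k^2$ ways.
Induction on $t$ completes the proof.
\end{proof}

Call a block $B$ \emph{closed} if $|\partial B|\leq k^2L^2$. By \eqref{sides}
its two sides then have the same size $m$. So $\partial B$ consists of some
number $\beta$ of edges at rows of $B$ and the same number at columns of $B$.
Some vertex of $B$ meets none of these, so $m=d+j$ with $0\leq j\leq7D$. If
$j=\beta=0$ then $B$ is a component isomorphic to $K_{d,d}$.

\begin{LMA}\label{closed}
For a closed block $B$,
$$\log N_k(G[B])\leq m\log\kappa-\frac{jL}{3d}-\frac{k\beta}{2d}.$$
\end{LMA}
\begin{proof}
Apply Lemma \ref{switch}(a) to $G[B]$. Here $|H|=jm+\beta$, and a vertex that
meets $i$ edges of $\partial B$ has $h_z=j+i\leq8D$. Since
$\binom{d-i}{k}\leq e^{-ki/d}\binom dk$ and $kD^2=o(d)$,
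$$\log\frac{N_k(G[B])}{N_k(K_{m,m})}\leq
m\log\frac{\binom dk}{\binom mk}+\frac{kj}{2d}+o\Big(\frac jd\Big)
-\frac{k\beta}{2d}.$$
This is the assertion if $j=0$. For $j\geq1$, use
$\log(1-i/d)-\log(1-i/m)\leq-ij/(dm)$ for $0\leq i<k$ to get
$$m\log\frac{\binom dk}{\binom mk}\leq-km\log\frac md-\frac{k(k-1)j}{2d}.$$
Proposition \ref{mw} and Stirling's series give
\begin{align*}
\log N_k(K_{m,m})-m\log\kappa\leq{}&km\log\frac md
+\frac{j}{2d}\big(1+(k-1)^2-\log(2\pi kd)\big)\\
&+O\big((k^3j+k^4)/d^2\big).
\end{align*}
Add the three inequalities. Since $k-k(k-1)+(k-1)^2=1$, we obtain
$$\log N_k(G[B])-m\log\kappa\leq
\frac{j}{2d}\big(2-\log(2\pi kd)+o(1)\big)-\frac{k\beta}{2d}.\qedhere$$
\end{proof}

To cut closed blocks out of $G$ we need a bound for the remaining graph, about
which we know nothing. Let $\kappa_*$ be the supremum of $N_k(G)^{1/n}$ over
all $d$--regular bipartite graphs. Then $\kappa\leq\kappa_*\leq\binom dk$.

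\begin{PROP}\label{surgery}
Let $B_1,\ldots,B_\ell$ be closed blocks at mutual distance at least three,
containing $n'$ rows in all. Then
$$N_k(G)\leq\kappa^{n'}\kappa_*^{\,n-n'}.$$
The inequality is strict unless every $B_i$ is a component isomorphic to
$K_{d,d}$.
\end{PROP}
\begin{proof}
Let $G_0$ be obtained from $G$ by deleting the blocks. Suppose that
$0\leq r\leq d-\deg_{G_0}$, and that the upper inequality is strict on a vertex
set $W$. Take two copies of $G_0$, and join the two copies of each vertex of
$W$ by an edge. The result is bipartite and has $4(n-n')$ vertices. Counting
its $(k-r)$--factors and applying Lemma \ref{complete}, we get
\begin{equation}\label{mirror}
\sum_{U\subseteq W}N_{k-r-\mathbf{1}_U}(G_0)^2\leq\kappa_*^{2(n-n')}.
\end{equation}

Call $P\subseteq\partial B_i$ \emph{balanced} if it has equally many edges at
rows and at columns of $B_i$. Every $k$--factor meets $\partial B_i$ in a
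balanced set. For balanced $P_i\subseteq\partial B_i$, let
$Z(P_1,\ldots,P_\ell)$ be the number of subgraphs of $G_0$ which, together with
$\bigcup P_i$, give degree $k$ to each vertex of $G_0$. With $\rho:=2k/d$, Lemma
\ref{switch}(b) gives
\begin{equation}\label{split}
N_k(G)\leq\prod_iN_k(G[B_i])\sum_{P_1,\ldots,P_\ell}
Z(P_1,\ldots,P_\ell)\prod_i\rho^{|P_i|/2}.
\end{equation}

For a block with $\beta\geq1$, write the function $P\mapsto\rho^{|P|/2}$ on
balanced sets as a sum of \emph{pieces} of two kinds.
\begin{itemize}
\item For each of the $\beta^2$ balanced pairs, one piece takes the value
$\rho$ on that pair, $\beta^{-2}$ on $\varnothing$, and zero elsewhere.
\item For each balanced $P$ with $|P|\geq4$, one piece takes the value
$\rho^{|P|/2}$ on $P$ and zero elsewhere.
\end{itemize}
The sum of the Euclidean norms of the pieces is at most
\begin{equation}\label{norms}
\sqrt{1+\beta^4\rho^2}+\sum_{t\geq2}(\beta^2\rho)^t
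\leq1+3\beta^4\rho^2\leq e^{k\beta/4d},
\end{equation}
because $k\beta^3\leq k^7L^6=o(d)$. If $\beta=0$ we use a single piece, of norm
one.

Choose a piece $g_i$ for each block. Let $W$ be the set of ends in $G_0$ of the
pairs belonging to chosen pieces of the first kind. Let $r$ be the degree
function on $G_0$ of the union of the sets belonging to chosen pieces of the
second kind. No vertex of $G_0$ is adjacent to two blocks, and the two edges of
a balanced pair end on opposite sides. So the ends forming $W$ are all
distinct, and $r=0<d-\deg_{G_0}$ on $W$. Distinct tuples $(P_i)$ with
$\prod g_i(P_i)\neq0$ thus correspond to distinct terms of \eqref{mirror}. By
the Cauchy--Schwarz inequality,
$$\sum_{P_1,\ldots,P_\ell}Z(P_1,\ldots,P_\ell)\prod_ig_i(P_i)
\leq\kappa_*^{\,n-n'}\prod_i\|g_i\|_2.$$
Sum over all choices of pieces. By \eqref{split}, \eqref{norms}, and Lemma
\ref{closed},
$$N_k(G)\leq\kappa^{n'}\kappa_*^{\,n-n'}
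\prod_i\exp\Big(-\frac{j_iL}{3d}-\frac{k\beta_i}{4d}\Big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{reduce} we may assume that $G$ is $d$--regular and bipartite. Let
$\B$ be the family given by Lemma \ref{blocks}. It satisfies the hypotheses of
Lemma \ref{cuts}.

Suppose first that at most $n/(44d)$ members of $\B$ are closed. By Lemma
\ref{blocks}, either at least $n/4$ rows have $s(u)>D/d$, or at least $n/(88d)$
members of $\B$ are not closed. In the former case $S\geq nD/(4d)$ and we apply
Lemma \ref{cycles}. In the latter case each of those members has
$k|\partial B|/d>D/d$, and we apply Lemma \ref{cuts}. Either way, some rule has
gain at least a positive absolute constant times $nD/d^2$ at every $X$. The
error in Lemma \ref{base} is $o(nD/d^2)$. Lemma \ref{entropy} therefore gives
$N_k(G)<\kappa^n$.

Suppose instead that more than $n/(44d)$ members of $\B$ are closed. At most
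$d^2/2$ vertices lie within distance two of a closed block, and each of them is
in at most two members of $\B$. So we can greedily select at least $n/(44d^3)$
closed blocks at mutual distance at least three. They contain at least
$\alpha n$ rows, where $\alpha:=1/(44d^2)$. Since $\kappa\leq\kappa_*$,
Proposition \ref{surgery} gives
$$N_k(G)^{1/n}\leq\kappa^{\alpha}\kappa_*^{1-\alpha}.$$

This last inequality holds in both cases, and $\alpha>0$ does not depend on
$G$. Taking the supremum gives $\kappa_*\leq\kappa^\alpha\kappa_*^{1-\alpha}$.
Hence $\kappa_*=\kappa$, which is \eqref{main}.

If $G$ is connected and is not $K_{d,d}$, then the inequality is strict in the
first case as shown above, and in the second case by Proposition
\ref{surgery}. Since $N_k$ is multiplicative over components, the cases of
equality are as stated.
\end{proof}

\section{Factors of Half the Degree.}

In the middle of the range there is a symmetry which gives \eqref{main} with no
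condition on the size of $d$.

\begin{PROP}
If $d=2k$, then \eqref{main} holds for every graph of maximum degree at most
$d$.
\end{PROP}
\begin{proof}
By Lemma \ref{reduce} we may assume that $G$ is $d$--regular and bipartite. Let
$$g(\theta_1,\ldots,\theta_d):=\sum_{\sigma}
\exp\big(\mathrm{i}(\sigma_1\theta_1+\cdots+\sigma_d\theta_d)\big),$$
where $\sigma$ runs over the vectors in $\{-1,1\}^d$ with sum zero. This
function is symmetric, and it is real because $\sigma$ can be paired with
$-\sigma$. Give the columns independent uniform angles $\theta_v$. Expanding
the product shows that
$$N_k(G)=\EE\prod_{\text{rows }u}g(\theta_v:\ v\in\Gamma(u)).$$
Finner's inequality \cite{Fi} states that
$\EE\prod|g_u|\leq\prod(\EE|g_u|^d)^{1/d}$ for functions $g_u$ of independent
variables, provided that each variable occurs in at most $d$ of them. Since $d$
is even, $\EE|g|^d=\EE g^d=N_k(K_{d,d})$, and the result follows.
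\end{proof}

In particular, Lee's conjecture also holds for $4$--regular graphs. The
smallest case of Conjecture \ref{conj} not covered by the results above is
$d=5$, $k=2$.

\begin{thebibliography}{99}

\bibitem{AF} N. Alon and S. Friedland, \emph{The maximum number of perfect
matchings in graphs with a given degree sequence}, Electron. J. Combin.
\textbf{15} (2008), N13.

\bibitem{BC} M. Borb\'enyi and P. Csikv\'ari, \emph{Counting
degree-constrained subgraphs and orientations}, Discrete Math. \textbf{343}
(2020), 111842.

\bibitem{Br} L. M. Bregman, \emph{Some properties of nonnegative matrices and
their permanents}, Soviet Math. Dokl. \textbf{14} (1973), 945--949.

\bibitem{CI} P. Csikv\'ari and A. Imolay, \emph{Covers, orientations and
factors}, Electron. J. Combin. \textbf{27} (2020).

\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins, and B. Roberts,
\emph{Independent sets, matchings, and occupancy fractions}, J. London Math.
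Soc. \textbf{96} (2017), 47--66.

\bibitem{Fi} H. Finner, \emph{A generalization of H\"older's inequality and
some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{GMW} C. Greenhill, B. D. McKay, and X. Wang, \emph{Asymptotic
enumeration of sparse $0$--$1$ matrices with irregular row and column sums},
J. Combin. Theory Ser. A \textbf{113} (2006), 291--324.

\bibitem{Lee} H. Lee, \emph{A counting version of Petersen's $2$-factor
theorem}, arXiv:2610.10424 (2026).

\bibitem{Mc} B. D. McKay, \emph{Subgraphs of random graphs with specified
degrees}, Congr. Numer. \textbf{33} (1981), 213--223.

\bibitem{MW} B. D. McKay and X. Wang, \emph{Asymptotic enumeration of $0$--$1$
matrices with equal row sums and equal column sums}, Linear Algebra Appl.
\textbf{373} (2003), 273--287.

\bibitem{Ra} J. Radhakrishnan, \emph{An entropy proof of Bregman's theorem},
J. Combin. Theory Ser. A \textbf{77} (1997), 161--164.

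\bibitem{Wa} D. G. Wagner, \emph{Enumeration of spanning subgraphs with degree
constraints}, arXiv preprint (2004).

\end{thebibliography}

\end{document}
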